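\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{corollary}[lemma]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[lemma]{Definition}
\newtheorem{example}[lemma]{Example}
\newtheorem{remark}[lemma]{Remark}
\newtheorem*{definition*}{Definition}

\newcommand{\C}{\mathbb C}
\newcommand{\PP}{\mathbb P}
\newcommand{\cF}{\mathcal F}
\newcommand{\cO}{\mathcal O}
\newcommand{\cP}{\mathcal P}
\newcommand{\cT}{\mathcal T}
\newcommand{\hO}{\widehat{\mathcal O}}
\newcommand{\m}{\mathfrak m}
\newcommand{\fp}{\mathfrak p}
\newcommand{\fh}{\mathfrak h}
\newcommand{\fs}{\mathfrak s}
\newcommand{\Sym}{\operatorname{Sym}}
\newcommand{\Fr}{\operatorname{Fr}}

\title{A singular leaf in projective space determines\\ the transverse geometry of the foliation}
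\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A codimension one foliation of $\PP^n$ with a compact Kupka component is known to have a rational first integral. We prove a local-to-global theorem for arbitrary holomorphic singular foliations of $\PP^n$, with no assumption on the codimension, the transverse model or the fundamental group of the leaf: at a point of a compact leaf of positive dimension, every formal meromorphic first integral, and more generally every formal transverse structure, is rational. If the leaf has dimension at least two, every formal separatrix is algebraic.
\end{abstract}

\setcounter{tocdepth}{2}
\tableofcontents

\section*{Introduction}

Group actions, Poisson structures, rational maps and polynomial differential equations all decompose the complex projective space $\PP=\PP^n$ into immersed submanifolds of varying dimensions. The following notion covers these situations.

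\begin{definition*}
A \emph{singular foliation} on $\PP$ is a coherent subsheaf $\cF$ of the tangent sheaf $T$ which is closed under the Lie bracket. We write $p$ for its generic rank and $q=n-p$ for its codimension.
\end{definition*}

The orbits of the local flows of $\cF$ are immersed submanifolds, the \emph{leaves} (Nagano \cite{Na}). Near each point, $\cF$ is the product of its leaf with a \emph{transverse model} (see \cite{AS,LLR}). For a regular foliation of a compact K\"ahler manifold, one leaf can control all the others: if it is compact with finite holonomy, then every leaf is compact (Pereira \cite{Pe}).

For singular leaves, the general theory is semi-local and formal. Laurent-Gengoux and Ryvkin \cite{LGR} proved Levi--Malcev and triviality theorems along simply connected leaves. Fischer and Laurent-Gengoux \cite{FLG} classified formal neighbourhoods of arbitrary leaves, where the fundamental group enters through an \emph{outer holonomy}. Global results on $\PP^n$ concern transverse models generated by a single vector field. In codimension one, a compact Kupka component forces a rational first integral (Cerveau and Lins Neto \cite{CLN}, Brunella \cite{Br}, Calvo-Andrade \cite{CA}). Higher codimension is studied in \cite{CCF}. Lins Neto \cite{LN2} and Rosas \cite{Ro} showed that transversely product components of the singular set are Kupka components.

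In this article the transverse model is arbitrary. We show that the Taylor expansion of $\cF$ at \emph{one point} of a compact leaf of positive dimension already contains the global transverse geometry of $\cF$. Every formal meromorphic first integral, transverse symmetry or transverse geometric structure at that point is rational (Theorem \ref{thm:main}). If the leaf has dimension at least two, every formal invariant hypersurface is algebraic (Theorem \ref{thm:sep}). In particular, $\cF$ is algebraically integrable if and only if its transverse model is formally meromorphically integrable (Theorem \ref{thm:reeb}). Compactness can be weakened. The rationality theorem holds for algebraic leaves whose boundary has codimension at least two, and at some point of \emph{every} singular foliation without leaves of dimension zero.

A formal meromorphic function which is single-valued along a whole compact leaf is rational, by Hironaka and Matsumura \cite{HM}. The difficulty is that a first integral is given at one point only, and its continuation along the leaf may have infinite, non-linear monodromy. Unlike in \cite{LGR,Pe}, we do not remove this monodromy by a hypothesis. We first use Bott's vanishing theorem to show that the outer holonomy Lie algebra is finite-dimensional and Abelian (Theorem \ref{thm:abelian}). This turns out to be enough for an algebraization argument.

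The article has three parts. In Section \ref{sec:hol}, we attach to a leaf a principal bundle of formal frames. In Section \ref{sec:formal}, we prove the main theorems and show by examples what happens without their hypotheses. Section \ref{sec:global} draws the consequences for integrability and for the smallest leaves of a foliation.

\section{Holonomy and frames}\label{sec:hol}

\subsection{Almost complete strata}

Throughout, $\cF$ is a singular foliation on $\PP$, and $\dim\emptyset=-1$.

\begin{definition}\label{def:stratum}
A \emph{stratum} is a non-empty locally closed algebraic subset $Y\subset\PP$ which is a union of leaves, and in which no proper non-empty Zariski closed subset is a union of leaves.
\end{definition}

The local flows preserve the irreducible components of $Y$, its singular locus, and the locus where the dimension of the leaves drops. Hence a stratum is smooth and irreducible, and all its leaves have the same dimension $k$.

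\begin{definition}
A stratum $Y$ is \emph{almost complete} if $\dim(\overline Y\setminus Y)\le k-2$. In particular $k\geq 1$.
\end{definition}

\begin{example}\label{ex:strata}
A compact leaf of positive dimension is an almost complete stratum, by Chow's theorem. So is an algebraic leaf whose boundary has codimension at least two in its closure.

More generally, let $Z_j$ be the union of the leaves of dimension at most $j$. It is Zariski closed. If $0\le j\le n$ and $\dim Z_j<j$, then every minimal non-empty Zariski closed union of leaves in $\PP\setminus Z_j$ is an almost complete stratum.
\end{example}

\subsection{Transverse invariants}

Let $\hO_y$ be the completed local ring of $\PP$ at $y$, and let $K_y$ be its field of fractions. By a \emph{natural bundle} we mean a vector bundle associated with a frame bundle of finite order, such as a tensor bundle or a bundle of jets of tensors. Vector fields act on its sections by the Lie derivative.

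\begin{definition}\label{def:invariant}
A \emph{formal transverse invariant} at $y$ is a $K_y$-subspace of $K_y\otimes E$, for some natural bundle $E$, which is stable under the Lie derivative along $K_y\otimes\cF$. It is \emph{rational} if it is spanned by rational sections of $E$ on $\PP$.
\end{definition}

\begin{example}\label{ex:invariants}
The usual transverse objects are encoded as follows.
\begin{enumerate}
\item A formal meromorphic first integral $f\in K_y$ gives the line spanned by $(1,f)$ in $\cO\oplus\cO$. A basic differential form $\alpha$ gives the line spanned by $(1,\alpha)$.
\item A \emph{transverse symmetry} is a formal meromorphic vector field $u$ with $[u,\cF]\subset K_y\otimes\cF$, considered modulo $K_y\otimes\cF$. It gives the subspace of $T\oplus\cO$ spanned by $\cF\oplus0$ and $(u,1)$.
\item A formal foliation containing $\cF$ is a subspace of $T$. A transverse affine or projective structure is given by the jets of its infinitesimal symmetries.
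\end{enumerate}
In each case the subspace is rational exactly when the object is.
\end{example}

A rational transverse invariant defines a saturated coherent subsheaf of $E$. This subsheaf is stable under the Lie derivative along local sections of $\cF$, hence under their flows.

\subsection{The holonomy bundle of a stratum}

Put $\hO=\C[[z_1,\dots,z_n]]$, with maximal ideal $\m$ and field of fractions $K$. Let $W$ be the Lie algebra of formal vector fields, and let $G=\varprojlim G_j$ be the group of formal diffeomorphisms of $(\C^n,0)$. A \emph{frame} at $y$ is a formal isomorphism $\varphi\colon(\C^n,0)\to(\PP,y)$. The $j$-jets of frames form a principal $G_j$-bundle $\Fr_j\to\PP$.

The limit $\Fr$ carries the $W$-valued form $\omega(\dot\varphi)=\varphi^{-1}\dot\varphi$ of Gelfand and Kazhdan \cite{GK}. This form is $G$-equivariant, is invariant under local biholomorphisms of $\PP$, and satisfies the Maurer--Cartan equation. Modulo $\m^{j+1}$ it depends only on the $(j+1)$-jet of $\varphi$, and it identifies the tangent space of $\Fr_j$ with $W/\m^{j+1}W$.

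The next proposition is Malgrange's construction of the Galois groupoid \cite{Ma}, carried out along a stratum.

\begin{proposition}\label{prop:frames}
Let $Y$ be a stratum. There exist a pro-algebraic subgroup $H\subset G$, a principal $H$-subbundle $\cP\subset\Fr|_Y$, and a closed Lie subalgebra $\fp\subset W$ with the following properties.
\begin{enumerate}
\item The form $\omega$ identifies each tangent space of $\cP$ with $\fp$. The Lie algebra of $H$ is $\fh=\fp\cap\m W$.
\item Let $\mathcal S$ be a coherent subsheaf of a natural bundle, preserved by the flows of $\cF$. Then the formal module $\varphi^*\mathcal S$ does not depend on $\varphi\in\cP$, and it is preserved by $H$ and by $\fp$.
\item The module $\cF_0=\varphi^*\cF$ is contained in $\fp$.
\item If $H^0$ is the identity component of $H$, then $Y'=\cP/H^0$ is a connected finite \'etale cover of $Y$.
\end{enumerate}
\end{proposition}

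\begin{proof}
The local flows of $\cF$ act on $\Fr_j$ and commute with $G_j$. Call a subset \emph{stable} if they preserve it. Put $\cP_0=Y$. Choose for $\cP_{j+1}$ a minimal non-empty Zariski closed stable subset of the preimage of $\cP_j$. By minimality, $\cP_{j+1}$ is smooth and irreducible.

The image of $\cP_{j+1}$ in $\cP_j$ is constructible and stable, hence dense. The closure of its complement is stable and is a proper subset, hence is empty. So $\cP_{j+1}\to\cP_j$ is onto. In the same way, the critical locus of $\cP_j\to Y$ is empty.

The group $G_j$ permutes the minimal closed stable subsets of $\Fr_j|_Y$, and these are pairwise disjoint. Therefore the stabilizer $H_j$ of $\cP_j$ acts simply transitively on the fibres of $\cP_j\to Y$. We put $\cP=\varprojlim\cP_j$ and $H=\varprojlim H_j$. Item 4 holds because $\cP_j$ is irreducible and the kernel of $H_j\to H_1$ is unipotent, hence connected.

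By minimality, a morphism defined on $\cP_j$ and invariant under the flows is constant. Apply this to the morphism from $\cP_{j+1}$ to a Grassmannian that sends $\varphi$ to the image under $\omega$ of the tangent space of $\cP_j$. The constant values define a closed subspace $\fp\subset W$. It is a subalgebra by the Maurer--Cartan equation, which gives item 1.

For item 2, the dimension of the space of $j$-jets of sections of $\mathcal S$ is semicontinuous and constant along the leaves, so it is constant on $Y$. Thus $\varphi\mapsto\varphi^*\mathcal S\bmod\m^{j+1}$ is a flow-invariant morphism to a Grassmannian, and it is constant. Invariance under $H$ follows, and invariance under $\fp$ follows by differentiation.

Finally, the lift of a local section $v$ of $\cF$ is tangent to $\cP$, and $\omega$ takes the value $\varphi^*v$ on it. These values are dense in $\cF_0$, which gives item 3.
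\end{proof}

\begin{definition}
Let $\fp_1=\fp\cap K\cF_0$, which is an ideal of $\fp$. We call $\fs=\fp/\fp_1$ the \emph{outer holonomy Lie algebra} of $Y$.
\end{definition}

Every finite-dimensional algebraic $H^0$-module $B$ defines a vector bundle $\cP\times_{H^0}B$ on $Y'$. Almost completeness constrains these bundles through Bott's vanishing theorem \cite{Bott}.

\begin{lemma}\label{lem:bott}
Let $Y$ be almost complete, and let $E$ be a vector bundle on $\PP$ whose dual is ample. Let $B$ be a finite-dimensional $H^0$-module on which $\fh\cap\cF_0$ acts trivially. If $\cP\times_{H^0}B$ is a subbundle of the pull-back of $E$, then $B=0$.
\end{lemma}

\begin{proof}
The leaves define a regular foliation of codimension $s=\dim Y-k$ on $Y'$. Let $N^*$ be its conormal bundle. The distribution $\omega^{-1}(\cF_0)$ on $\cP$ is $H$-invariant. It projects onto the tangent bundle of the leaves, and its vertical part is $\fh\cap\cF_0$. It therefore gives the determinant $M$ of $\cP\times_{H^0}B$ a holomorphic connection along the leaves.

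It follows that $c_1(M)\in H^1(Y',\Omega^1_{Y'})$ comes from $H^1(Y',N^*)$. Since $N^*$ has rank $s$, we get $c_1(M)^{s+1}=0$.

A general linear section of $\overline Y$ of codimension $k-1$ misses $\overline Y\setminus Y$. Its preimage in $Y'$ is a projective manifold of dimension $s+1$. If $B\neq0$, then $M^{-1}$ is ample on this manifold, which is a contradiction.
\end{proof}

\section{The formal neighbourhood of an almost complete (singular) leaf}\label{sec:formal}

In Sections \ref{ssec:families}--\ref{ssec:sep}, $Y$ is an almost complete stratum, $y\in Y$ is any point, and $\varphi_0\in\cP$ is a frame at $y$.

The boundary of $Y$ has codimension at least two, so $Y$ contains a complete curve through $y$. We fix a smooth connected projective curve $C$ and a non-constant morphism $C\to Y'$ whose image contains the image of $\varphi_0$. Pull-backs of bundles are omitted from the notation. We write $\Omega=\Omega^1_\PP$. Recall that $\Omega(1)$ is a subbundle of a trivial bundle.

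\subsection{Families of formal functions}\label{ssec:families}

Let $J^\infty E$ be the bundle of infinite jets of sections of a vector bundle $E$ on $\PP$. It is filtered by the order of vanishing, with graded pieces $\Sym^j\Omega\otimes E$. A section of its pull-back to a variety is \emph{regular} if all its finite truncations are.

\begin{definition}
A variety $\cT$ over $C$ is a \emph{Liouville space} if $\cO(d)$ has no non-zero regular section on $\cT$ for $d<0$.
\end{definition}

The curve $C$ itself is a Liouville space. The following lemma is a variant of the theorem of Hironaka and Matsumura \cite{HM}. Differentiating on the cone is in the spirit of Ogus \cite{Og}.

\begin{lemma}\label{lem:poly}
Let $\cT$ be a Liouville space and let $\mathcal V$ be a vector bundle on $C$. Every regular section of $\mathcal V\otimes J^\infty\cO(d)$ on $\cT$ takes its values in $\mathcal V\otimes H^0(\PP,\cO(d))$.
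\end{lemma}

\begin{proof}
Embed $\mathcal V$ in a sum of copies of $\cO(c)$. A non-zero section of $\mathcal V\otimes J^\infty\cO(d')$ has a non-zero leading term in some $\mathcal V\otimes\Sym^j\Omega\otimes\cO(d')$. This gives a non-zero section of $\cO(c+d'-j)$ on $\cT$. So there are no such sections for $d'<-c$.

An infinite jet of a section of $\cO(d)$ is a formal function along a punctured line in $\C^{n+1}$, homogeneous of degree $d$. The partial derivatives $\partial_0,\dots,\partial_n$ of $\C^{n+1}$ map $J^\infty\cO(d)$ to $J^\infty\cO(d-1)$ and preserve regularity. Hence all derivatives of order greater than $c+d$ of our section vanish. Its values are therefore polynomials.
\end{proof}

\subsection{Commutativity of the outer holonomy}

\begin{theorem}\label{thm:abelian}
The outer holonomy Lie algebra $\fs$ of an almost complete stratum is finite-dimensional and Abelian, and $H$ acts trivially on it.
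\end{theorem}

\begin{proof}
Let $\det\cF=(\wedge^p\cF)^{**}$, which is a line bundle, and put $E=\wedge^{p+1}T\otimes(\det\cF)^{*}$. Every frame in $\cP$ identifies the corresponding fibre of $J^\infty E$ with
\[
\widehat E=\operatorname{Hom}(\det\cF_0,\wedge^{p+1}W).
\]
The map $u\mapsto u\wedge\cdot$ embeds $\fs$ into $\widehat E$ as an $H$-module. Since $[\cF_0,\fp]\subset\cF_0$, the action of $\cF_0$ on $\fs$ is trivial.

Filter $\fs$ by the order of vanishing in $\widehat E$. The $j$-th graded piece defines a subbundle of $\Sym^j\Omega\otimes E$. For large $j$ the dual of $\Sym^j\Omega\otimes E$ is ample, so this piece vanishes by Lemma \ref{lem:bott}. The filtration is separated, hence $\fs$ is finite-dimensional.

The inclusion $\fs\subset\widehat E$ is now a regular section of $(\cP\times_{H^0}\fs)^*\otimes J^\infty E$ on $C$. Embed $E$ as a subbundle in a sum of copies of some $\cO(d)$, and apply Lemma \ref{lem:poly}. It shows that for every $u\in\fp$, the element $u\wedge\cdot$, read in the frame $\varphi_0$, is the Taylor series of a global section of $E$.

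This section lies in the image of $T\to E$ over $K_y$, hence also over $\C(\PP)$. So there is a rational vector field $U$ with $u\equiv\varphi_0^*U$ modulo $K\cF_0$. Since $u$ normalizes $\cF_0$, the field $U$ is a rational transverse symmetry. By Example \ref{ex:invariants}(2) and Proposition \ref{prop:frames}(2), the class of $u$ modulo $K\cF_0$ is fixed by $H$ and annihilated by $\fp$.
\end{proof}

Let $H_1\subset H^0$ be the Zariski closure of the group generated by $\exp(\fh\cap\fp_1)$.

\begin{corollary}\label{cor:liouville}
The group $H_1$ is normal in $H^0$, and $A=H^0/H_1$ is a commutative linear algebraic group. Let $\cT=\cP/H_1$, a principal $A$-bundle over $Y'$. The direct image of $\cO_\cT$ on $Y'$ is an increasing union of vector bundles, each of which is an iterated extension of flat line bundles. In particular, $\cT|_C$ is a Liouville space.
\end{corollary}

\begin{proof}
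By Theorem \ref{thm:abelian}, the closed subspace $\fh\cap\fp_1$ has finite codimension in $\fh$ and contains $[\fh,\fh]$. Hence $H_1$ contains the kernel of $H\to H_j$ for large $j$, as well as the commutator subgroup of $H^0$. This proves the first assertion.

The algebra $\C[A]$ is a union of finite-dimensional $A$-modules, and their composition factors are characters $\chi$. The differential of such a character vanishes on $\fh\cap\fp_1$, so it extends to a linear form $\tilde\chi$ on $\fs$. By Theorem \ref{thm:abelian}, the form $\tilde\chi\circ\omega$ on $\cP$ is closed and $H$-invariant. It is a flat connection on the line bundle associated with $\chi$. Such a line bundle has degree zero on $C$, and the last assertion follows.
\end{proof}

\subsection{Rationality of transverse invariants}

We can now state the central result.

\begin{theorem}\label{thm:main}
Let $\cF$ be a singular foliation on $\PP^n$, and let $y$ be a point of an almost complete stratum, for instance of a compact leaf of positive dimension. Then every formal transverse invariant at $y$ is rational. In particular, every formal meromorphic first integral at $y$ is a rational function on $\PP^n$.
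\end{theorem}

Lemma \ref{lem:poly} does not apply directly, because numerators and denominators are only defined up to formal units. We deal with these units by a Wronskian argument. It is modelled on the algebraization theorems of Hartshorne \cite{Ha}, Bost \cite{Bost} and Bogomolov--McQuillan \cite{BM}.

\begin{lemma}\label{lem:wronski}
Let $\chi$ be a character of $H_1$ which has an eigenvector in some finite-dimensional $H^0$-module. Let $\varphi\mapsto a_\varphi$ and $\varphi\mapsto b_\varphi$ be regular sections of $J^\infty\cO(e)$ on $\cP|_C$. Assume that for all $\varphi$ and all $h\in H_1$,
\[
(a_{\varphi h},b_{\varphi h})=u\cdot(a_\varphi,b_\varphi),
\]
where $u$ is a formal unit with constant term $\chi(h)$. If $b_{\varphi_0}\ne0$, then $a_{\varphi_0}/b_{\varphi_0}$ is algebraic over $\C(\PP)$.
\end{lemma}

\begin{proof}
Assume that it is transcendental. For $N\geq1$, let $V_N=H^0(\PP,\cO(N))^{N+1}$. Its dimension $\rho$ satisfies $\rho\ge N^{n+1}/n!$. Put $d=N(1+e)$ and
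\[
\mathrm{ev}_\varphi\colon V_N\to J^\infty\cO(d),\qquad (G_0,\dots,G_N)\mapsto\sum_{i=0}^N G_i\,a_\varphi^i\,b_\varphi^{N-i}.
\]
The map $\mathrm{ev}_{\varphi_0}$ is injective, and it remains so after truncation at some finite order $M$.

\medskip\noindent\textbf{Step 1: the Wronskian.}
After a choice of basis of $V_N$, the exterior power $\wedge^\rho\mathrm{ev}$ is a non-zero regular section of $\wedge^\rho J^M\cO(d)$ on $\cP|_C$. Filter this bundle by the total order of vanishing. Its $w$-th graded piece is a subbundle of a sum of copies of $\Omega^{\otimes w}(\rho d)$, hence of a sum of copies of $\cO(\rho d-w)$.

Let $w$ be the minimum over $\varphi\in\cP|_C$ of the order of $\wedge^\rho\mathrm{ev}_\varphi$. Let $\mathrm{Wr}(\varphi)$ be its class in the $w$-th graded piece. Then $\mathrm{Wr}$ is regular and not identically zero. A unit acts on graded pieces through its constant term, so
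\[
\mathrm{Wr}(\varphi h)=\chi(h)^{N\rho}\,\mathrm{Wr}(\varphi)\qquad\text{for all }h\in H_1.
\]

\medskip\noindent\textbf{Step 2: its order is large.}
Let $l=\lfloor(\rho/2)^{1/n}\rfloor$. There are at most $l^n\le\rho/2$ monomials of degree less than $l$ in $n$ variables. The sum of the degrees of $\rho$ distinct monomials is therefore at least $l\rho/2$. Hence $w\geq l\rho/2$, and $w/(N\rho)\to\infty$ as $N\to\infty$.

\medskip\noindent\textbf{Step 3: descent to the Liouville space.}
Let $B\neq0$ be the $\chi$-eigenspace of $H_1$ in a finite-dimensional $H^0$-module. The connected group $H^0$ normalizes $H_1$ and permutes its finitely many eigenspaces, so it preserves $B$.

Choose $\beta\in B^*\setminus\{0\}$, and let $\gamma(\varphi)$ be the class of $(\varphi,\beta)$ in $\cP\times_{H^0}B^*$. Then $\gamma$ vanishes nowhere, and $\gamma(\varphi h)=\chi(h)^{-1}\gamma(\varphi)$ for $h\in H_1$. On $C$, embed $\cP\times_{H^0}B^*$ as a subbundle in a sum of copies of $\cO(c)$. The integer $c$ does not depend on $N$.

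The product $\mathrm{Wr}\otimes\gamma^{\otimes N\rho}$ is $H_1$-invariant and not identically zero. It gives a non-zero regular section of
\[
\cO\big(N\rho\,(1+e+c)-w\big)
\]
on $\cT|_C$. By Step 2 the degree is negative for large $N$. This contradicts Corollary \ref{cor:liouville}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Passing to an exterior power, we may assume that the invariant is a line in $K_y\otimes E$. Read it in the frame $\varphi_0$. It is then spanned by a formal section $t$ on $(\C^n,0)$ whose components have no common factor. For $\varphi\in\cP$, let $t_\varphi=\varphi_*t\in J^\infty E$.

\medskip\noindent\textbf{Step 1: the line is algebraic.}
Every $v\in\fh\cap\fp_1$ preserves $Kt$. It also preserves the module $\hO t$, which consists of the elements of $Kt$ without poles. The stabilizer of $\hO t$ is Zariski closed and contains every $\exp v$, so it contains $H_1$.

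Thus $h\cdot t=u_ht$ for $h\in H_1$, where $u_h$ is a unit. The function $\chi(h)=u_h(0)$ is a character of $H_1$, and the initial form of $t$ is an eigenvector for it.

Choose $e$ such that $E^*(e)$ is globally generated. Choose a global section $\beta$ of $E^*(e)$ with $\beta(t_{\varphi_0})\neq0$. For every global section $\alpha$, Lemma \ref{lem:wronski} applies to $a_\varphi=\alpha(t_\varphi)$ and $b_\varphi=\beta(t_\varphi)$. So all the ratios $\alpha(t_{\varphi_0})/\beta(t_{\varphi_0})$ are algebraic, and the line is defined over a finite extension of $\C(\PP)$.

\medskip\noindent\textbf{Step 2: its equation does not depend on the frame.}
Derivations of $\C(\PP)$ extend uniquely to algebraic extensions. Hence the Galois conjugates of the line are also stable under the Lie derivative along rational sections of $\cF$. If there are $m$ conjugates, their product is a rational transverse invariant $\Pi$ in $\Sym^mE$.

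By Proposition \ref{prop:frames}(2), $\varphi^*\Pi=\varphi_0^*\Pi$ for all $\varphi\in\cP$. Since $t$ is a linear factor of $\varphi_0^*\Pi$, each $t_\varphi$ is a linear factor of $\Pi$ over $K_{\varphi(0)}$. By unique factorization, $t_\varphi$ spans one of the conjugates. Therefore $b_\varphi\neq0$ for all $\varphi$, and all the functions $f_\varphi=a_\varphi/b_\varphi$ satisfy one equation
\[
A_rf^r+\dots+A_1f+A_0=0,\qquad A_i\in H^0(\PP,\cO(d)),\quad A_r\neq0.
\]

\medskip\noindent\textbf{Step 3: the line is rational.}
In a local trivialization, $A_rf_\varphi$ is integral over the normal ring $\hO_{\varphi(0)}$. So it lies in $J^\infty\cO(d)$. It depends only on the class of $\varphi$ in $\cT$.

It also depends regularly on $\varphi\in\cP|_C$. Indeed, its Taylor coefficients in local coordinates are rational functions of $\varphi$. They have no poles, because the power series ring over a normal Noetherian domain $R$ is integrally closed in its field of fractions, and $A_ra/b$ is integral over it. This argument may be applied with $R$ the local ring at a point of a finite-dimensional smooth subvariety of $\cP|_C$ that maps isomorphically onto an open subset of some $\cP_j|_C$. Such subvarieties exist through every point, since $\cP\to\cP_j$ is a tower of affine bundles for $j\geq1$.

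By Corollary \ref{cor:liouville} and Lemma \ref{lem:poly}, $A_rf_{\varphi_0}$ is a polynomial. So all the ratios $\alpha(t_{\varphi_0})/\beta(t_{\varphi_0})$ are rational, and so is the line.
\end{proof}

\begin{corollary}
At a point of an almost complete stratum, every first integral which is a formal power series is constant.
\end{corollary}

\begin{proof}
Such a first integral is rational. By Proposition \ref{prop:frames}(2), it has no pole at any point of $Y$. Its polar divisor then misses a complete curve in $\PP$, so it is empty.
\end{proof}

\subsection{Algebraicity of separatrices}\label{ssec:sep}

A \emph{formal separatrix} at $y$ is a non-zero principal prime ideal of $\hO_y$ which is preserved by the saturation of $\cF$ in $T$.

\begin{theorem}\label{thm:sep}
Let $Y$ be an almost complete stratum with $\dim(\overline Y\setminus Y)\le\dim Y-3$, for instance a compact leaf of dimension at least two. Then every formal separatrix at a point of $Y$ is a branch of an invariant algebraic hypersurface.
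\end{theorem}

We use Griffiths' vanishing theorem \cite[\S7.3]{Laz}. It states that if $S$ is a projective manifold, $V$ a globally generated vector bundle and $D$ an ample line bundle, then
\[
H^i(S,K_S\otimes\Sym^jV\otimes\det V\otimes D)=0\qquad\text{for }i>0,\ j\geq0.
\]

\begin{proof}
A general two-dimensional linear section of $\overline Y$ through $y$ is smooth and contained in $Y$. Let $S$ be the component of its preimage in $Y'$ that contains the image of $\varphi_0$. We take $C$ inside $S$.

Let $M$ be a flat line bundle on $S$. Apply Griffiths' theorem with $V=T(-1)$ and $D=\cO(j+1)\otimes M^{-1}$. By Serre duality, $H^i(S,\Sym^j\Omega\otimes\cO(-2)\otimes M)=0$ for $i=0,1$. The map $\cT\to Y'$ is affine, so Corollary \ref{cor:liouville} gives
\begin{equation}\label{eq:vanish}
H^0(\cT|_S,J^j\cO(-2))=H^1(\cT|_S,J^j\cO(-2))=0\qquad\text{for all }j.
\end{equation}

Let $b\in\hO$ be an equation of the separatrix in the frame $\varphi_0$. Let $m$ be its order, and put $b_\varphi=\varphi_*b$. As in the proof of Theorem \ref{thm:main}, the group $H_1$ multiplies $b$ by units. So the exact sequences of vector bundles
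\[
0\to J^j\cO(-2)\to b_\varphi^{-2}J^{j+2m}\cO(-2)\to\mathcal Q_j\to0
\]
on $\cP|_S$ descend to $\cT|_S$.

Regard $b_\varphi$ as a homogeneous formal function of degree zero on $\C^{n+1}$. Choose $i$ such that $b_{\varphi_0}$ does not divide $\partial_ib_{\varphi_0}$. The function $\partial_i^2\log b_\varphi$ lies in $b_\varphi^{-2}J^\infty\cO(-2)$. When $b_\varphi$ is multiplied by a unit, it changes by an element of $J^\infty\cO(-2)$. It therefore defines compatible sections of the $\mathcal Q_j$ on $\cT|_S$.

By \eqref{eq:vanish}, these sections lift uniquely, and so the lifts are compatible. We obtain an $H_1$-invariant family
\[
\Phi_\varphi=a_\varphi/b_\varphi^2\equiv\partial_i^2\log b_\varphi\pmod{J^\infty\cO(-2)},
\]
where $a$ is a regular section of $J^\infty\cO(-2)$ on $\cP|_S$.

Let $x_0$ be a non-zero linear form. Lemma \ref{lem:wronski}, applied to the pair $(x_0^2a_\varphi,b_\varphi^2)$, shows that $x_0^2\Phi_{\varphi_0}$ is algebraic. Its product with a suitable non-zero polynomial is thus integral over $\hO_y$, and has no poles. But $\Phi_{\varphi_0}$ has a double pole along $b_{\varphi_0}=0$. Hence $b_{\varphi_0}$ divides the Taylor series of a non-zero polynomial, which we may take irreducible. The corresponding hypersurface is invariant, because one of its formal branches is.
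\end{proof}

\subsection{Examples and counter-examples}

We begin with foliations to which the theorems apply.

\begin{example}
Let $f_1,\dots,f_c$ be forms of the same degree which cut out a smooth complete intersection $L$ of positive dimension. Take a foliation of $\PP^{c-1}$ whose cone in $\C^c$ has the origin as a leaf. Its pull-back by $[f_1:\dots:f_c]$ has $L$ as a compact leaf, and the transverse model is that cone. The other leaves may be transcendental, and $L$ may be a curve of high genus.
\end{example}

\begin{example}
A connected reductive group acting linearly on $\PP$ without fixed points has closed orbits of positive dimension. They are compact leaves, usually not complete intersections, and their transverse models usually have non-isolated singularities. The preimage of such a leaf under an endomorphism of $\PP$ transverse to it is a union of compact leaves of the pulled-back foliation.
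\end{example}

Next we show that almost completeness cannot be dropped from Theorem \ref{thm:main}.

\begin{example}
Let $(x,z)$ be affine coordinates on $\PP^2$. The foliation with first integral $ze^x$ has the affine line $z=0$ as a leaf. The boundary of this leaf has codimension one, and the first integral is not algebraic. The foliation with first integral $xze^x$ shows the same failure at a compact leaf of dimension zero, namely the origin.
\end{example}

Nor is it enough that the leaf has an ample normal bundle in some projective manifold.

\begin{example}
Let $X$ be an Abelian variety of dimension at least three. Let $D$ be a very ample line bundle and $M$ a unitary flat line bundle of infinite order. Choose general sections $s_0$ of $D$ and $s_1$ of $D\otimes M$. The closed rational form $d\log(s_1/s_0)$ defines a foliation. The set $\{s_0=s_1=0\}$ is a compact leaf with ample normal bundle, and its transverse model is radial. The local first integral $s_1/s_0$ has infinite monodromy, and there is no non-constant rational first integral.
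\end{example}

\section{Local and global structure of a singular foliation}\label{sec:global}

\subsection{Integrability: Reeb theorems}

We say that $\cF$ is \emph{algebraically integrable} if it has $q$ rational first integrals with independent differentials. Its general leaf is then algebraic. We say that $\cF$ is \emph{formally integrable at $y$} if it has $q$ first integrals in $K_y$ with independent differentials. The second property depends only on the formal transverse model at $y$. Theorem \ref{thm:main} gives at once:

\begin{theorem}\label{thm:reeb}
Let $\cF$ be a singular foliation on $\PP^n$, and let $y$ be a point of an almost complete stratum. Then $\cF$ is algebraically integrable if and only if it is formally integrable at $y$.
\end{theorem}

\begin{remark}
In codimension one, the transverse model of a Kupka component is $a\,x\,dz-b\,z\,dx$ with positive integers $a,b$ \cite{CLN}. It has the first integral $z^a/x^b$. Theorem \ref{thm:reeb} thus recovers the rational first integral of \cite{CLN,Br,CA}, without first proving that the component is a complete intersection.
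\end{remark}

Formal normal forms at a single point now have global consequences.

\begin{corollary}
Assume that, at a point of an almost complete stratum, the transverse model is formally isomorphic to the one defined by a Lie algebra $\mathfrak g$ of linear vector fields. Then, for some $s$, the foliation $\cF$ has $s$ independent rational first integrals and $q-s$ independent commuting rational transverse symmetries which preserve them. If $\mathfrak g$ is algebraic, then $\cF$ is algebraically integrable.
\end{corollary}

\begin{proof}
Let $\overline{\mathfrak g}$ be the algebraic hull of $\mathfrak g$, and let $s$ be the codimension of its general orbit. By Rosenlicht's theorem, $\overline{\mathfrak g}$ has $s$ independent rational invariants. By Chevalley's theorem, $[\overline{\mathfrak g},\overline{\mathfrak g}]\subset\mathfrak g$. So $\overline{\mathfrak g}$ provides $q-s$ independent commuting transverse symmetries of the model, and they preserve these invariants. All these objects are rational on $\PP$ by Theorem \ref{thm:main}. If $\mathfrak g$ is algebraic, then $s=q$.
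\end{proof}

Lins Neto \cite{LN1} constructed foliations of $\PP^2$ which have a meromorphic first integral near every point, but no rational first integral. The next statement shows that, in any dimension and codimension, such a failure requires many small leaves. It does not assume that any leaf is compact.

\begin{corollary}
Let $\cF$ be formally integrable at every point, but not algebraically integrable. Then for every $0\le j<p$, the union of the leaves of dimension at most $j$ has dimension at least $j$. In particular, $\cF$ has a leaf of dimension zero.
\end{corollary}

\begin{proof}
Otherwise Example \ref{ex:strata} provides an almost complete stratum, and Theorem \ref{thm:reeb} applies.
\end{proof}

\subsection{The smallest leaves}

Any regular foliation of a projective submanifold $Y\subset\PP$ is induced by a singular foliation of $\PP$: take all vector fields that are tangent to its leaves along $Y$. The situation is very different when $\cF$ is \emph{saturated}, that is, when $T/\cF$ is torsion-free.

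\begin{theorem}\label{thm:smallest}
Let $\cF$ be saturated, and let $Y$ be an almost complete stratum. Then the leaves in $Y$ are defined by closed regular $1$-forms on $Y$ which are independent at every point. Moreover, $Y$ is a single leaf in each of the following cases:
\begin{enumerate}
\item $\cF$ is algebraically integrable;
\item $Y$ is compact and $H^1(Y,\C)=0$.
\end{enumerate}
\end{theorem}

\begin{proof}
Since $\cF$ is saturated, $\fp_1=\cF_0$. The normal space to the leaves in $Y$ is $\fp/(\fh+\cF_0)$, which is a quotient of $\fs$. Compose $\omega$ with a basis of linear forms on this quotient. By Theorem \ref{thm:abelian}, the resulting $1$-forms on $\cP$ are closed and $H$-invariant. They are also horizontal. So they descend to $Y$, where they define the leaves.

In the first case, $\fp$ annihilates $q$ independent first integrals by Proposition \ref{prop:frames}(2), so $\fs=0$. In the second case, $Y$ has no non-zero holomorphic $1$-form.
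\end{proof}

\begin{corollary}
Let $\cF$ be saturated. Every non-empty Zariski closed union of leaves contains a compact leaf, or a projective manifold whose leaves are defined by everywhere independent holomorphic $1$-forms. If all leaves of $\cF$ have dimension at least $(n-1)/2$, then it contains a compact leaf.
\end{corollary}

\begin{proof}
A minimal non-empty Zariski closed union of leaves $Y$ is a point or a compact almost complete stratum. Theorem \ref{thm:smallest} gives the first assertion. Under the additional hypothesis, suppose that $Y$ is not a leaf. Then $2\dim Y>n$, so $H^1(Y,\C)=0$ by Barth's theorem \cite{Ba}. This contradicts Theorem \ref{thm:smallest}.
\end{proof}

\begin{remark}
Two questions are not settled here. We do not know whether an almost complete stratum of a saturated foliation is always a single leaf. Our theorems also concern transverse objects only. When the transverse model is transcendental, they do not show that $\cF$ is a rational pull-back from a variety of smaller dimension.
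\end{remark}

\end{document}
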